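\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\HH}{{\bf H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\sltwo}{\mathfrak{sl}_2(\R)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Nonproper semisimple actions on Lorentz manifolds]{Nonproper actions of semisimple groups on Lorentz manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deffaf, Melnick and Zeghib proved that if a semisimple Lie group with finite center and no local $SL_2(\R)$-factor acts faithfully and nonproperly by isometries of a Lorentz manifold, then an open part of the manifold is a warped product with de Sitter or anti-de Sitter fibers. We give a short proof that quotes only textbook results. The point is that, near any zero of a nilpotent element of the Lie algebra, a whole $\mathfrak{sl}_2$-triple vanishes somewhere. The same observation yields the global description of these actions.
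\end{abstract}

\maketitle

\section{Introduction}

The isometry group of a Riemannian manifold acts properly, but that of a Lorentz manifold need not. The basic examples with simple isometry group are the de Sitter and anti-de Sitter spaces
$$dS_n=\{v\in\R^{1,n} : \langle v,v\rangle=1\},\qquad AdS_{n+1}=\{v\in\R^{2,n} : \langle v,v\rangle=-1\}.$$
This note explains why, outside $SL_2(\R)$, they account for all nonproper actions of semisimple groups with finite center.

\subsection{Framework}
Kowalsky \cite{Kow1} showed that $O(1,n)$ and $O(2,n)$ are, up to local isomorphism, the only simple groups with finite center that have nontrivial nonproper isometric actions on Lorentz manifolds. In \cite{Kow2} she announced results on the stabilizers and the geometry of such actions. Deffaf, Melnick and Zeghib \cite{DMZ} proved these results and extended them to semisimple groups. Their main result is Theorem \ref{main} below.

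\subsection{The earlier technique}
The proof in \cite{DMZ} starts from an orbit with noncompact stabilizer and divides into cases according to its causal type. Lorentz orbits are handled by a theorem of Arouche, Deffaf and Zeghib \cite[1.5]{ADZ}, which rests on totally geodesic lightlike hypersurfaces and on the description of subgroups of $O(1,n)$ in \cite{BZ}. For a degenerate orbit, such a hypersurface is constructed from a limit of graphs of isometries, and a study of its null foliation produces a Lorentz orbit nearby.

\subsection{Other works}
Adams gave a second proof of Kowalsky's theorem \cite{Ad2}, and studied more general groups with a nonproper orbit \cite{Ad1}. Witte Morris \cite{WM} found the nonproper homogeneous Lorentz spaces of $O(1,n)$ and $O(2,n)$ by a case analysis of subalgebras. Bekkara, Frances and Zeghib \cite[6.1]{BFZ} adapted their methods for lightlike metrics to obtain a de Sitter or anti-de Sitter orbit, without the warped product.

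\subsection{On the present contribution}
The step that appears to be new is Proposition \ref{triple}: if a nonzero nilpotent element $X$ vanishes at a point, then some $\mathfrak{sl}_2$-triple containing $X$ vanishes at a nearby point. The proof moves both the point and the triple. At the new point, complete reducibility exhibits the factor $O(1,n)$ or $O(2,n)$ directly. Thus the causal type of the initial orbit plays no role, no lightlike hypersurface is needed, and no root system is examined. No result of the papers above is assumed.

Several ingredients are borrowed, although we prove them again. Lemma \ref{nilpotent} is Kowalsky's argument, in the form of \cite[1.8]{ADZ}. The Jacobson--Morozov theorem is applied to isotropy algebras in \cite{WM} and \cite[\S 4]{DMZ}, representations of $\sltwo$ are prominent in \cite{Ad1}, and our way of varying a triple goes back to Kostant \cite{Kos}. Lemma \ref{subalgebra} is an easy case of the results of \cite{DO, BZ}. Three further devices come from \cite{DMZ}: leaving a fixed point in a spacelike direction, the covering in Lemma \ref{warped} (see also the lemma credited there to the referee), and the open-and-closed scheme of Section \ref{section.ads}.

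\subsection{Results}
The manifold $M$ and the group $G$ are always connected. A \emph{local factor} of $G$ is the connected subgroup corresponding to an ideal of $\g$. It is closed, and has finite center if $G$ does. An action is \emph{locally faithful} if its kernel is discrete. The \emph{warped product} $L\times_w S$ of $(L,\lambda)$ and $(S,\sigma)$ is $L\times S$ with the metric $\lambda+w\sigma$, where $w$ is a positive function on $L$.

\begin{theorem}[{\cite[1.8]{DMZ}}]\label{main}
Suppose that $G$ is semisimple, has finite center, and has no local factor with Lie algebra $\sltwo$. Let $G$ act on a Lorentz manifold $M$ by isometries, locally faithfully and nonproperly.
\begin{enumerate}
\item Some local factor $G_1$ is locally isomorphic to $O(1,n)$ or to $O(2,n)$, with $n\geq 3$.
\item All $G_1$-orbits in some nonempty invariant open set are homothetic to one Lorentz manifold $S$, which has a finite isometric cover in common with $dS_n$ or $AdS_{n+1}$, respectively.
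\item Each such orbit has a $G_1$-invariant neighborhood equivariantly isometric to a warped product $L\times_w S$ with $L$ Riemannian.
\end{enumerate}
\end{theorem}

The proof ends in Section \ref{section.main}. The factor $G_1$ has noncompact stabilizers, so it acts nonproperly itself. The last two sections describe its action on all of $M$, and so recover Theorems 1.6, 1.7 and 1.9 of \cite{DMZ}. The bases of the warped products below may be disconnected.

\begin{theorem}\label{ads}
Let $G$ have finite center and Lie algebra $\oo(2,n)$, $n\geq3$, and act isometrically, nontrivially and nonproperly on a Lorentz manifold $M$. Then a finite cover of $M$ is equivariantly isometric to $L\times_w S$, where $L$ is Riemannian and $S$ has a finite isometric cover in common with $AdS_{n+1}$.
\end{theorem}

\begin{theorem}\label{ds}
Make the same assumptions with $\oo(1,n)$, $n\geq 3$, in place of $\oo(2,n)$. Then $M=U\sqcup\partial U\sqcup V$, where $U\neq\emptyset$ and $V$ are invariant open sets with $\partial U=\partial V$, and:
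\begin{enumerate}
\item A finite cover of $U$ is equivariantly isometric to $L\times_w dS_n$, with $L$ Riemannian.
\item An orbit in $\partial U$ is either a point, or has isotropy algebra $\oo(n-1)\ltimes\R^{n-1}$ and is locally homothetic to the light cone of $\R^{1,n}$.
\item $V$, if nonempty, is equivariantly isometric to $L'\times_{w'}\HH^n$, with $L'$ Lorentz.
\end{enumerate}
\end{theorem}

\begin{example}
Let $Q$ be $dS_n$ or $AdS_{n+1}$, and divide the metric product $\R\times Q$ by $(t,v)\mapsto(-t,-v)$. The orbit $t=0$ is $Q/\{\pm1\}$, while all others are copies of $Q$. So the finite covers in the last two theorems are needed, even on invariant neighborhoods of a single orbit, and \cite[1.9]{DMZ} should be read in this sense.
\end{example}

\emph{Notation and Terminology}: An element $X\in\g$ also denotes the Killing field $X(x)=\frac{d}{dt}\big|_0\, e^{tX}x$. It is \emph{nilpotent} if $\ad X$ is. We write $G(x)$ for the stabilizer of $x$ and $\g(x)$ for its Lie algebra. Lorentz signature is $(-,+,\dots,+)$. For the $KAK$ decomposition and the Jacobson--Morozov theorem see \cite{Kn}. For Killing fields and spaces of constant curvature see \cite[Chapters 8, 9]{ON}.

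\section{Background: the isotropy representation}

Let $G$ act isometrically and locally faithfully on $M$, and let $\rho_x:\g(x)\to\oo(T_xM)$ be the isotropy representation. In normal coordinates at $x$, each $X\in\g(x)$ is the linear vector field $\rho_x(X)$. A Killing field is determined by its $1$-jet at a point, so $\rho_x$ is injective. Evaluation at $x$ is a map of $\g(x)$-modules:
\begin{equation}\label{eval}
\rho_x(X)\,Y(x)=[X,Y](x)\qquad (X\in\g(x),\ Y\in\g).
\end{equation}

For a vector space $T$ with a nondegenerate scalar product, identify $\oo(T)$ with $\Lambda^2T$ by $(a\wedge b)c=\langle a,c\rangle b-\langle b,c\rangle a$. For any subspace $W$, the elements annihilating $W^\perp$ form $\Lambda^2W$. When $W$ is nondegenerate, this subalgebra is $\oo(W)$. If in addition $\dim W\geq3$, then $\oo(W)$ is irreducible on $W$ and commutes only with scalars, so the invariant bilinear forms on $W$ are all proportional.

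In the next two lemmas $T$ is Lorentz, so its totally isotropic subspaces have dimension at most one.

\begin{lemma}\label{jordan}
A nonzero nilpotent endomorphism $A\in\oo(T)$ has exactly one nontrivial Jordan block, of size $3$. The line $\ker A\cap\im A$ contains every null vector of $\ker A$.
\end{lemma}

\begin{proof}
Since $\im A^j=(\ker A^j)^\perp$, the space $\ker A^j\cap\im A^j$ is totally isotropic. Taking $j=1$ shows that there is only one nontrivial block, and $j=2$ that its size is at most $3$. The size is $3$ because $A$ has even rank. A null vector of $\ker A$ is orthogonal to the null line $\ker A\cap\im A$, so lies on it.
\end{proof}

\begin{lemma}\label{subalgebra}
If a subalgebra $\h\subset\oo(T)$ contains a copy $\s$ of $\sltwo$, then $\h=\oo(W)\oplus\mathfrak{k}$, where $W$ is a Lorentz subspace of dimension at least $3$ and $\mathfrak{k}\subset\oo(W^\perp)$.
\end{lemma}

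\begin{proof}
By Lemma \ref{jordan}, the $\s$-module $T$ is the direct sum of a $3$-dimensional irreducible module $W_0=\s T$ and a trivial one. These are orthogonal, and $W_0$ contains a null line. So $W_0$ is Lorentz, and $\s=\oo(W_0)$ by dimension. Choose a Lorentz subspace $W\supset W_0$ maximal with $\oo(W)\subset\h$. In the $\oo(W)$-module
$$\oo(T)=\oo(W)\oplus (W\wedge W^\perp)\oplus\oo(W^\perp),$$
the middle term is a sum of copies of $W$ and the last is trivial. Hence $\h=\oo(W)\oplus(W\wedge F)\oplus\mathfrak{k}$ for some $F\subset W^\perp$ and $\mathfrak{k}\subset\oo(W^\perp)$. A nonzero $e\in F$ would give $\oo(W\oplus\R e)\subset\h$, so $F=0$.
\end{proof}

\section{Triples in the isotropy subalgebra}

In this section and the next, $G$ is semisimple with finite center, $\g$ has no ideal isomorphic to $\sltwo$, and $G$ acts isometrically and locally faithfully on the Lorentz manifold $M$.

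\begin{lemma}[\cite{Kow1, ADZ}]\label{nilpotent}
If the action is nonproper, then some $\g(x)$ contains a nonzero nilpotent element. Any $x$ with $G(x)$ noncompact will do.
\end{lemma}

\begin{proof}
Take $g_k\to\infty$ in $G$ and a convergent sequence $x_k$ such that $y_k=g_kx_k$ converges. Write $G=K\exp(\mathfrak{a})K$, where $K$ is compact because the center is finite. Absorbing the $K$-components into $x_k$ and $y_k$, and passing to a subsequence, we may assume that $g_k=e^{H_k}$ with $H_k\in\mathfrak{a}$, that $H_k/|H_k|\to H$, and that $y_k\to y$. If we started with $x_k=x$ and $g_k\in G(x)$, then $y$ lies in the orbit of $x$. So for both claims it suffices to find the element in $\g(y)$.

For root vectors $X\in\g_\alpha$ and $X'\in\g_\beta$,
$$\langle X(y_k),X'(y_k)\rangle=e^{-(\alpha+\beta)(H_k)}\langle X(x_k),X'(x_k)\rangle .$$
The values at $y$ of $\mathfrak{n}=\sum_{\alpha(H)>0}\g_\alpha$ therefore form a totally isotropic space, and $\mathfrak{n}\cap\g(y)$ has codimension at most one in $\mathfrak{n}$. Now $\mathfrak{n}$ is nonzero and consists of nilpotent elements. If it were a line $\g_\alpha$, then $\g_\alpha$ and $\g_{-\alpha}$ would generate a copy of $\sltwo$ normalized by $\g_{-\alpha}+\ker(\ad H)+\g_\alpha=\g$, which is excluded. Thus $\mathfrak{n}\cap\g(y)\neq0$.
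\end{proof}

\begin{proposition}\label{triple}
If $\g(x)$ contains a nilpotent element $X\neq0$, then there are points $y$ arbitrarily close to $x$ such that $\g(y)$ contains a copy of $\sltwo$.
\end{proposition}

\begin{proof}
By the Jacobson--Morozov theorem, there are $H,Y\in\g$ with
$$[H,X]=2X,\qquad [H,Y]=-2Y,\qquad [X,Y]=H.$$
The span of this triple is not an ideal, so it acts nontrivially on an invariant complement in $\g$. That complement contains a highest weight vector $Z$ of weight $\lambda>0$:
$$Z\notin\R X,\qquad [X,Z]=0,\qquad [H,Z]=\lambda Z=[X,[Y,Z]].$$

\emph{The endomorphism $A=\rho_x(X)$ is nilpotent.} In normal coordinates at $x$, the field $X$ is $\xi\mapsto A\xi$. So its zeros $y$ near $x$ are the points of $\ker A$, and at each of them $\rho_y(X)$ is similar to $A$. On the other hand, $\Ad(e^{tH})X=e^{2t}X$, so $y=e^{tH}x$ is a zero at which $\rho_y(X)$ is similar to $e^{-2t}A$. Taking $t\neq 0$ small, we see that all eigenvalues of $A$ vanish. By Lemma \ref{jordan}, $A$ has rank $2$.

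\emph{Moving the point.} If $Z$ vanished at all zeros of $X$ near $x$, then $\rho_x(Z)$ would annihilate $\ker A$. It would lie in $\Lambda^2(\im A)=\R A$, contrary to $Z\notin\R X$. So there is $y$, as close to $x$ as we like, with $X(y)=0$ and $Z(y)\neq0$. Put $B=\rho_y(X)$, and let $\ell$ be the line $\ker B\cap\im B$.

\emph{Moving the triple.} Both $H$ and $Z$ belong to $[X,\g]$, and both $[X,H]$ and $[X,Z]$ vanish at $y$. By \eqref{eval}, the vectors $H(y)$ and $Z(y)$ lie on $\ell$. Write $H(y)=c\lambda Z(y)$. The automorphism $e^{c\ad Z}$ fixes $X$ and $Z$, and carries our triple to a triple $(X,H',Y')$ with
$$H'=H-c\lambda Z\in\g(y).$$
Now \eqref{eval} gives
$$\rho_y(H')Z(y)=\lambda Z(y),\qquad \rho_y(H')Y'(y)=-2Y'(y),\qquad B\,Y'(y)=0.$$
As $\rho_y(H')$ is skew, the second equation shows that $Y'(y)$ is null. By the third equation and Lemma \ref{jordan}, it lies on $\ell=\R Z(y)$. Since $\lambda\neq-2$, it is zero. Thus $X$, $H'$ and $Y'$ all vanish at $y$.
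\end{proof}

\section{Orbits of constant curvature: Proof of Theorem \ref{main}}\label{section.main}

\subsection{The factor $G_1$}
Call a point $x$ \emph{standard} for a local factor $G_1$ if $W=T_x(G_1x)$ is nondegenerate of dimension at least $3$ and $\rho_x(\g_1(x))=\oo(W)$. Note that $\g_1(x)$ then acts trivially on $W^\perp$.

\begin{proposition}\label{factor}
Suppose that $\g(x)$ contains a copy of $\sltwo$. Then there are a local factor $G_1$ and a Lorentz subspace $W\subset T_xM$, of dimension at least $3$, such that $\rho_x(\g_1(x))=\oo(W)$ and $T_x(G_1x)$ is $0$ or $W$. In particular, $x$ is fixed or standard for $G_1$.
\end{proposition}

\begin{proof}
Write $\rho_x(\g(x))=\oo(W)\oplus\mathfrak{k}$ as in Lemma \ref{subalgebra}. Let $\s$ be the simple algebra $\rho_x^{-1}(\oo(W))$, let $\mathfrak{c}$ be its centralizer in $\g$, and let $\g_1=[\s,\g]$. By complete reducibility $\g=\mathfrak{c}\oplus\g_1$, and the sum is orthogonal for the Killing form. Since $\rho_x^{-1}(\mathfrak{k})\subset\mathfrak{c}$, we have $\g_1\cap\g(x)=\s$. By \eqref{eval}, evaluation at $x$ identifies $\g_1/\s$ with an $\s$-submodule of $W$, that is, with $0$ or $W$.

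It remains to see that $\g_1$ is an ideal. The Killing form of $\g$ is nondegenerate on $\g_1$, and also on $\s$ by Cartan's criterion. So $\g_1=\s\oplus\mathfrak{m}$ orthogonally, where $\mathfrak{m}$ is nondegenerate and isomorphic to $0$ or $W$. For $C\in\mathfrak{c}$, the map $\ad C$ preserves $\g_1$ and annihilates $\s$, so it preserves $\mathfrak{m}$. There it commutes with $\s$, so it is a scalar, and being skew it is zero. Hence $[\mathfrak{c},\g_1]=0$. It follows that $\mathfrak{c}$ is an ideal, and so is $\g_1=\mathfrak{c}^\perp$.
\end{proof}

Now let the action be nonproper. Lemma \ref{nilpotent} and Propositions \ref{triple} and \ref{factor} provide $x$, $G_1$ and $W$ as above. If $x$ is fixed by $G_1$, then $\g_1\cong\oo(W)$ is simple, and $\dim W\geq4$ because $\oo(1,2)\cong\sltwo$. For a small spacelike $\xi\in W$, the isotropy algebra of $\exp_x\xi$ in $\g_1$ is $\oo(W\cap\xi^\perp)$, a proper subalgebra containing $\sltwo$. We replace $x$ by this point and apply Proposition \ref{factor} to the simple group $G_1$. So in all cases \emph{$G_1$ has a standard point $x$ with Lorentz orbit}.

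\subsection{The orbit}\label{orbit}
Let $m\geq3$ be the dimension of $G_1x$. The stabilizer of $x$ is transitive on the spacelike planes tangent to this orbit. Its sectional curvature is thus constant on an open set of planes at $x$, hence on all nondegenerate ones, and by homogeneity it is constant everywhere. So a connected neighborhood of $x$ in the orbit is homothetic to an open subset of $\R^{1,m-1}$, $dS_m$ or $AdS_m$. The algebra $\g_1$ injects into the Killing algebra of this neighborhood, since $\g_1(x)$ is faithful on the tangent space. Both algebras have dimension $m(m+1)/2$, so they are equal.

Semisimplicity excludes the flat case, and our hypothesis excludes $\oo(2,2)\cong\sltwo\oplus\sltwo$. We can therefore identify $\g_1$ with $\oo(E)$, and $\g_1(x)$ with the annihilator
$$\h_v=\Lambda^2(v^\perp)$$
of a vector $v\in E$, where $n\geq3$ and either $E=\R^{1,n}$, $v\in dS_n$, or $E=\R^{2,n}$, $v\in AdS_{n+1}$. This proves (1), and shows that $\g_1$ is simple.

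\subsection{The warped product}\label{product}
Let $Q$ be the orbit of $v$ under $SO^0(E)$. For later use we also allow $v\in\HH^n\subset\R^{1,n}$ in this paragraph and the next lemma. Through its adjoint group, $G_1$ acts on the projective space $\PP(E)$. The stabilizer $N$ of $[v]$ is the normalizer of $\h_v$, and has Lie algebra $\h_v$. Its group of components $\Gamma=N/N^0$ is finite, because $G_1$ has finite center. The space $G_1/N$ is the image of $Q$ in $\PP(E)$. We give it, and its finite cover $\widehat Q=G_1/N^0$, the metric coming from $Q$. Put
$$L=\{y\in M : \g_1(y)=\h_v\}.$$
The group $\Gamma$ acts on $L$, and acts freely on $L\times\widehat Q$ by $\gamma(y,gN^0)=(\gamma y,g\gamma^{-1}N^0)$.

\begin{lemma}\label{warped}
Suppose that all points of $L$ are standard for $G_1$. Then $L$ is a submanifold, $G_1L$ is open, and
$$\Phi:L\times\widehat Q\to G_1L,\qquad \Phi(y,gN^0)=gy,$$
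is the quotient map by $\Gamma$. The metric of $M$ pulls back to a warped product $L\times_w\widehat Q$.
\end{lemma}

\begin{proof}
Let $y\in L$ and $W=T_y(G_1y)$. In normal coordinates at $y$, the common zeros of $\h_v$ form $W^\perp$. Nearby isotropy algebras have dimension at most $\dim\h_v$, so $L$ coincides with $W^\perp$ near $y$. Thus $L$ is a submanifold, and $\Phi$ is an equivariant local diffeomorphism for which the two factors are orthogonal. By equivariance, the metric on $L\times\{gN^0\}$ does not depend on $g$. The metric on $\{y\}\times\widehat Q$ is invariant, so it is a multiple $w(y)$ of that of $\widehat Q$. Here $w(y)>0$, because $\widehat Q$ has spacelike planes and $M$ is Lorentz. Finally, an element of $G_1$ that takes one point of $L$ to another normalizes $\h_v$. Hence the fibers of $\Phi$ are the $\Gamma$-orbits.
\end{proof}

Return to the vector $v$ of \S\ref{orbit}. The set $L$ contains $x$, and all its points are standard by Proposition \ref{factor} applied to $G_1$. So the lemma applies, and $L$ is Riemannian because $\widehat Q$ is Lorentz.

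Choose $y\in L$ whose stabilizer $\Gamma(y)$ has least order, and an open neighborhood $L_0$ of $y$ in $L$ that is disjoint from $\gamma L_0$ for all $\gamma\notin\Gamma(y)$. For $z\in L_0$ we have $\Gamma(z)\subset\Gamma(y)$, hence equality. So all points of $L_0$ have stabilizer $G_1(y)$, and no two are in the same orbit. With $S=G_1/G_1(y)$, the map $\Phi$ induces an equivariant isometry from $L_0\times_wS$ onto the open set $G_1L_0$. Both $S$ and $Q$ are finite covers of $G_1/N$, so they have a common finite cover. This proves (2) and (3). \qed

\section{The anti-de Sitter case: Proof of Theorem \ref{ads}}\label{section.ads}

From now on $G=G_1$ is simple, and $\g=\oo(E)$ as in \S\ref{orbit}. The annihilators $\h_v=\Lambda^2(v^\perp)$ of all nonzero vectors, null or not, form a smooth vector bundle over the compact space $\PP(E)$. We will use two observations.

\begin{itemize}
\item[(a)] If $x_k\to x$ and $\g(x_k)\supset\h_{v_k}$, then $\g(x)\supset\h_v$ for any limit point $[v]$ of the sequence $[v_k]$.
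\item[(b)] If $\g(x)$ contains a copy of $\sltwo$, then $\g(x)$ is simple of real rank one, and either $\g(x)=\g$ or $\dim\g(x)=\dim\h_v$.
\end{itemize}
The first holds by continuity. The second follows from Proposition \ref{factor}, since at a standard point $\dim\g=\dim\oo(W)+\dim W$, which forces $\dim W=\dim E-1$.

Let $E=\R^{2,n}$. The nonempty open set $GL$ of \S\ref{product} consists of the points whose isotropy algebra is some $\h_v$ with $\langle v,v\rangle<0$. Let $x$ be in its closure. By (a), $\g(x)\supset\h_v$ for some $v\neq0$ with $\langle v,v\rangle\leq0$. Since $n\geq3$, the hyperplane $v^\perp$ contains a copy of $\R^{1,2}$, so (b) applies. As $\g$ has real rank two, we get $\g(x)=\h_v$, and this algebra is simple. If $v$ were null, then $v\wedge v^\perp$ would be an abelian ideal in it. So $x\in GL$. By connectedness $GL=M$, and Lemma \ref{warped} gives the theorem. \qed

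\section{The de Sitter case: Proof of Theorem \ref{ds}}

Let $E=\R^{1,n}$. The group $G$ acts on $E$ through its adjoint group $SO^0(1,n)$.

\subsection{The isotropy algebras}

\begin{lemma}\label{contains}
Every $\g(x)$ contains some $\h_v$ with $v\neq0$.
\end{lemma}

\begin{proof}
Suppose that $G(x)$ is noncompact. By Lemma \ref{nilpotent} and Proposition \ref{triple}, $x$ is a limit of points $y$ to which (b) applies. Lemma \ref{subalgebra}, applied to the simple subalgebra $\g(y)$ of $\oo(E)$, shows that $\g(y)$ is the orthogonal algebra of $E$ or of a hyperplane. Now use (a).

Suppose that $G(x)$ is compact. It fixes some $v\in\HH^n$, so $\g(x)\subset\h_v$. Let $u\in\HH^n$ be any other point, and $K_u$ its stabilizer, a compact group. Whenever $e\notin\R u$, the algebra $\h_u\cap\h_e=\Lambda^2(\{u,e\}^\perp)$ has codimension $n-1$ in $\h_u$. So the $K_u$-orbits in the open set $GL$ of \S\ref{product} have dimension $n-1$. For a smooth action of a compact Lie group on a connected manifold, the orbits of maximal dimension have dense union, by the principal orbit theorem \cite[IV.3]{Br}. Thus $\dim K_ux\leq n-1$, and the subspace $\h_u\cap\g(x)$ of $\h_u\cap\h_v$ must be all of it. Since $n\geq3$, any $a,b\in v^\perp$ are orthogonal to some such $u$, and then $a\wedge b\in\g(x)$. Hence $\g(x)=\h_v$.
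\end{proof}

\begin{lemma}\label{equals}
If $\g(x)$ strictly contains $\h_v$, then $x$ is fixed.
\end{lemma}

\begin{proof}
The map $Z\mapsto Zv$ identifies the $\h_v$-modules $\g/\h_v$ and $v^\perp$. The latter is irreducible unless $v$ is null. If $v$ is null, its only nonzero proper submodule is $\R v$, because $(a\wedge v)a=\langle a,a\rangle v$ for $a\in v^\perp$, and $v^\perp/\R v$ is irreducible. So we need only exclude $\g(x)=\{Z : Zv\in\R v\}$. This algebra contains $v'\wedge v$, where $\langle v',v\rangle=1$, which acts as $-1$ on $\g/\g(x)$. Then $T_x(Gx)$ would be totally isotropic of dimension $n-1\geq2$, which is impossible.
\end{proof}

Let $M'$ be the open set of points that are not fixed. Define $\pi:M'\to\PP(E)$ by $\pi(x)=[v]$ when $\g(x)=\h_v$. This equivariant map is smooth, since $\g(x)$ is the kernel of an evaluation map of constant rank, and $\pi(x)$ is the common kernel of $\g(x)$ in $E$.

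\begin{lemma}\label{submersion}
The map $\pi$ is a submersion, and $\rho_x(\g(x))=\Lambda^2W$ for $W=(\ker D_x\pi)^\perp$.
\end{lemma}

\begin{proof}
Given $Z\in\g(x)$, take a local section $\sigma$ of the bundle $(\h_v)$ with $\sigma(\pi(x))=Z$. For all $y$ near $x$, the Killing field $\sigma(\pi(y))$ vanishes at $y$. Differentiating this identity along $\xi\in\ker D_x\pi$ gives $\rho_x(Z)\xi=0$. Thus $\rho_x(\g(x))\subset\Lambda^2W$. The left side has dimension $n(n-1)/2$, while $\dim W=\operatorname{rank}D_x\pi\leq n$. Both claims follow.
\end{proof}

\subsection{End of the proof}
Let $U$ and $V$ be the preimages under $\pi$ of the sets of spacelike and timelike lines. They are open and disjoint. Since $\pi$ is an open map, every other point of $M'$ is in the closure of both. So is every fixed point $x$: there $\rho_x(\g)=\oo(W)$ by Proposition \ref{factor}, and for small spacelike or timelike $\xi\in W$ the point $\exp_x\xi$ has isotropy algebra $\oo(1,n-1)$ or $\oo(n)$, respectively. Hence $\partial U=\partial V=M\setminus(U\cup V)$.

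The set $U$ is the set $GL$ of \S\ref{product}, and $\widehat Q=dS_n$ because $dS_n$ is simply connected. So Lemma \ref{warped} gives (1).

Let $\pi(x)=[v]$ be null, so that $\g(x)=\h_v\cong\oo(n-1)\ltimes\R^{n-1}$. The metric on $T_x(Gx)\cong v^\perp$ is an $\h_v$-invariant symmetric form $\beta$. For spacelike $a\in v^\perp$, invariance under $a\wedge v$ gives $\beta(v,a)=0$, and these vectors span $v^\perp$. So $\beta$ descends to an $\oo(n-1)$-invariant symmetric form on $v^\perp/\R v$. It is therefore a multiple of the metric of the light cone at $v$, and a positive one because $n-1\geq2$ and $M$ is Lorentz. This gives (2).

Let $x\in V$. Then $T_x(Gx)\cong v^\perp$ is an irreducible $\g(x)$-module of dimension $n$. It is thus nondegenerate, and it lies in, hence equals, the space $W$ of Lemma \ref{submersion}. So $x$ is standard, and Lemma \ref{warped} applies with $v\in\HH^n$. Here $\Gamma$ is trivial, because $G/N=\HH^n$ is simply connected. This gives (3). \qed

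\begin{remark}
The warped product neighborhood of Theorem \ref{main} exists around every $G_1$-orbit in $M$ that is homothetic to $S$. Indeed, such an orbit is Lorentz, so by the last two sections it contains a point $z\in L$. Its full Killing algebra is $\g_1$. Hence the number $|\Gamma|/|\Gamma(z)|$ of its points having the same isotropy algebra as $z$ is a homothety invariant. So $\Gamma(z)$ has least order, and the construction of \S\ref{product} applies at $z$.
\end{remark}

\end{document}
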